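# Non-associative Dyons in the Octonionic Gauge Formulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from the octonionic covariant derivative for dyons, we construct smooth solutions of finite energy that lie in no $SU(2)$ sector of the theory. They exist for every Higgs self-coupling, are spherically symmetric, and carry six units of magnetic charge. At each point their fields lie in a quaternion subalgebra, but this subalgebra turns with the direction in space, and the values of the fields span all imaginary octonions. Their current is covariantly conserved, which is false for a general octonionic potential. We prove that the spherically symmetric BPS dyons of the theory are exactly the Prasad–Sommerfield dyon and the new one. The new solution also gives self-dual octonionic fields on multi-Taub–NUT gravito-dyons.

## 1 Introduction

By Hurwitz's theorem the octonions are the last of the four normed division algebras, and they are the only one that is not associative. Günaydin and Gürsey [1] related their split basis to quarks, and several authors have since let a gauge potential take octonion values [2–6]. Lassig and Joshi [3] found the associator terms that then appear in the Bianchi identity and in the constraints. They observed that the sourceless theory is only *locally* quaternionic, and need not be globally an $SU(2)$ theory. Modified gauge theories based on Moufang loops have been developed [4–6], with instantons in higher dimensions. Obstructions for general algebra-valued theories were studied recently in [7].

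Dangwal, Bisht and Negi [8] applied the octonionic covariant derivative to dyons and gravito-dyons. They described a $U(1)\times SU(2)$ structure and stated a conservation law for the generalized current, but gave no solutions. The known $SU(2)$ dyons [9–11] solve the octonionic equations when placed in a fixed quaternion subalgebra, and then the octonions play no role. Spherical symmetry allows such solutions only one unit of magnetic charge [12]. We know of no earlier charged solution of finite energy in $3+1$ dimensions that leaves this sector.

In the present paper we construct such solutions (Theorem 1), classify the spherically symmetric BPS solutions (Theorem 2), and extend the construction to gravito-dyons (Theorem 3). The idea is to replace the hedgehog direction $\hat x$ by the Borůvka sphere, a known pseudoholomorphic curve in $S^6$ [13]. The resulting radial equations are those that the rational map approximation [14] would give for a map of degree six with constant area density. No such rational map exists, but for the octonions the reduction is exact.

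## 2 Fields associated with octonionic dyons

All fields take values in the imaginary octonions $\mathbb R^7$, with $a\times b=\frac12[a,b]$. They are real elements of the complex Zorn matrix algebra used in [8]. A scalar part of the potential would only add a decoupled Maxwell field. We put

$$D_\mu X=\partial_\mu X+A_\mu\times X,\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+A_\mu\times A_\nu. \tag{1}$$

Thus $A_\mu/2$ is the affinity of [8], here allowed to be any imaginary octonion, and $-F_{\mu\nu}/2$ is its $\mathcal O$-curvature. We take this curvature as the field strength.

We supply the current by a Higgs field. In signature $(-+++)$ and for $\lambda\ge0$, the Lagrangian

$$L=-\tfrac14\langle F_{\mu\nu},F^{\mu\nu}\rangle-\tfrac12\langle D_\mu\Phi,D^\mu\Phi\rangle-\tfrac\lambda4(|\Phi|^2-1)^2 \tag{2}$$

gives the field equations

$$D_\mu F^{\mu\nu}=J^\nu,\qquad J^\nu=\Phi\times D^\nu\Phi,\qquad D_\mu D^\mu\Phi=\lambda(|\Phi|^2-1)\Phi. \tag{3}$$

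They are invariant under constant transformations in the automorphism group $G_2$.

Let $\Lambda(a,b,c)=a\times(b\times c)+b\times(c\times a)+c\times(a\times b)$, which is $-\frac32$ times the associator. It vanishes on each *associative plane*, that is, on the imaginary part of each quaternion subalgebra. Expanding (1) gives

$$[D_\mu,D_\nu]X=F_{\mu\nu}\times X+\Lambda(A_\mu,A_\nu,X),\qquad D_\rho F_{\mu\nu}+\text{cyclic}=\Lambda(A_\rho,A_\mu,A_\nu). \tag{4}$$

Hence, for any current with $J^\nu=D_\mu F^{\mu\nu}$,

$$D_\nu J^\nu=-\tfrac12\Lambda(A_\mu,A_\nu,F^{\mu\nu}). \tag{5}$$

These associator terms are those of [3].

The right side of (5) need not vanish. Take constants with $\Lambda(a,b,c)\neq0$, and let $A_1=a$ and $A_2=b+x^1c$ be the only nonzero components. Then $D_\nu J^\nu=-\Lambda(a,b,c)$ at the origin. So the conservation law of [8] requires a hypothesis.

Adapting the term of [3], we call a configuration *locally quaternionic* if at each point $A_\mu$, $\Phi$, $F_{\mu\nu}$ and $D_\mu\Phi$ lie in one associative plane. The plane may depend on the point. By (4) and (5), such a configuration satisfies the Bianchi identity and $D_\nu J^\nu=0$.

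Put $E_i=F_{i0}$ and $B_i=-\frac12\epsilon_{ijk}F_{jk}$. The generalized charge is $q=e-ig$, where

$$e=\oint_\infty\langle E_i,\Phi/|\Phi|\rangle\,dS_i,\qquad g=\oint_\infty\langle B_i,\Phi/|\Phi|\rangle\,dS_i. \tag{6}$$

The unit $SU(2)$ monopole has $g=4\pi$.

For $\lambda=0$, consider static fields of the usual BPS form [9, 10]:

$$B_i=D_i\phi,\qquad \Phi=\phi\cosh\gamma,\qquad A_0=\phi\sinh\gamma. \tag{7}$$

By (4),

$$D_iD_i\phi=-\Lambda(A_1,A_2,A_3),\qquad D_iF_{ij}=\phi\times D_j\phi+\tfrac12\epsilon_{jik}\Lambda(A_i,A_k,\phi).$$

The terms involving $\gamma$ combine through $\cosh^2\gamma-\sinh^2\gamma=1$. Therefore (7) solves (3) if and only if

$$\Lambda(A_1,A_2,A_3)=0,\qquad \Lambda(A_i,A_j,\phi)=0. \tag{8}$$

We call a smooth pair $(A_i,\phi)$ on $\mathbb R^3$ a *BPS pair* if it satisfies $B_i=D_i\phi$ and (8).

A static configuration is *spherically symmetric* if it is equivariant under rotations for some homomorphism $\rho:SU(2)\to G_2$.

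## 3 Dyons of charge six in the octonionic gauge formalism

Let $n:S^2\to S^6$ satisfy, for every tangent vector $\eta$ at $\hat x$,

$$n\times dn(\eta)=dn(\hat x\times\eta),\qquad |dn(\eta)|^2=N|\eta|^2. \tag{9}$$

Then $n$ and the image of $dn$ span an associative plane. The hedgehog $n=\hat x$, placed in a fixed associative plane, has $N=1$.

There is a second solution. Write $\mathbb R^7=\mathbb Re_7\oplus\mathbb C^3$ and, in polar angles, $c=\cos\theta$ and $s=\sin\theta$. The Borůvka sphere is

$$n=f_0e_7+\big(f_1e^{i\varphi},\,f_2e^{2i\varphi},\,if_3e^{-3i\varphi}\big), \tag{10}$$

$$f_0=\tfrac12c(5c^2-3),\quad f_1=\tfrac{\sqrt6}4s(5c^2-1),\quad f_2=\tfrac{\sqrt{15}}2s^2c,\quad f_3=\tfrac{\sqrt{10}}4s^3.$$

The Appendix verifies (9) with $N=6$. It also shows that $n$ is equivariant under a subgroup $SO(3)\subset G_2$ acting irreducibly on $\mathbb R^7$. The components of $P(x)=r^3n(\hat x)$ form a basis of the harmonic cubics.

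Let a complex number $a+ib$ act on the image of $dn$ as $a+b\,n\times$, and denote this action by a dot. Consider

$$\Phi=Hn,\qquad A_0=Un,\qquad A_i\,dx^i=\alpha\,n\,dr+(K-1)\cdot(n\times dn), \tag{11}$$

where $H,U,\alpha$ are real functions of $r$ and $K$ is a complex one.

Let $n_1,n_2$ be the derivatives of $n$ along an oriented orthonormal frame of the unit sphere. By (9), $n\times n_1=n_2$ and $n_1\times n_2=Nn$. Substitution in (1) gives, for $a=1,2$,

$$\begin{aligned}
r^2F_{12}&=N(|K|^2-1)n, & rF_{ra}&=(K'+i\alpha K)\cdot(n\times n_a),\\
D_r\Phi&=H'n, & rD_a\Phi&=HK\cdot n_a .
\end{aligned} \tag{12}$$

The same formulas with $U$ in place of $H$ give $E_i=D_iA_0$, and $D_0\Phi=0$. Thus **every configuration (11) is locally quaternionic.**

In the irreducible seven-dimensional representation, rotations about an axis have exactly one line of weight zero and one plane of weight one. So (11), with $n$ given by (10), is the most general static equivariant field. The Euler–Lagrange expressions of an equivariant field are again equivariant. Hence (3) holds as soon as the action is stationary under variations of $H,U,\alpha,K$; this is the principle of symmetric criticality.

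By (12), the radial Lagrangian is $-4\pi$ times

$$N|K'+i\alpha K|^2+\frac{N^2(1-|K|^2)^2}{2r^2}+\frac{r^2}2(H'^2-U'^2)+N|K|^2(H^2-U^2)+\frac\lambda4r^2(H^2-1)^2 .$$

For $\alpha=0$ and real $K$, the equations for $\alpha$ and $\operatorname{Im}K$ hold identically. The others are

$$\begin{aligned}
K''&=(H^2-U^2)K+NK(K^2-1)/r^2,\\
(r^2H')'&=2NK^2H+\lambda r^2H(H^2-1),\\
(r^2U')'&=2NK^2U .
\end{aligned} \tag{13}$$

**Theorem 1.** *For every $\lambda\ge0$ and $0\le\beta<1$, equations (3) have a static, real-analytic, spherically symmetric solution on $\mathbb R^3$ with the following properties.*

1. *Its energy $M$ is finite, and $|\Phi|\to1$ and $|A_0|\to\beta$ at infinity.*
2. *Its magnetic charge is $g=24\pi$, and $e>0$ when $\beta>0$.*
3. *It is locally quaternionic, so the Bianchi identity and $D_\nu J^\nu=0$ hold.*
4. *The values of $\Phi$ span $\mathbb R^7$, so it lies in no proper subalgebra of the octonions.*

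*For $\lambda=0$ it is a BPS dyon, with $M=|q|=24\pi/\sqrt{1-\beta^2}$.*

**Proof.** *Step 1: the BPS profiles.* We treat $N=\ell(\ell+1)/2$ for $\ell=1$ and $\ell=3$ together. For $\phi=Hn$, (12) turns $B_i=D_i\phi$ into

$$K'+i\alpha K=-HK,\qquad r^2H'=N(1-|K|^2). \tag{14}$$

With $|K|=e^{-u}$ this gives $H=u'$ and

$$r^2u''=N(1-e^{-2u}). \tag{15}$$

In the variable $\log r$ this equation is autonomous. It has a saddle at $(u,ru')=(0,0)$, with exponents $\ell+1$ and $-\ell$. By the unstable manifold theorem, the solutions tending to the saddle as $r\to0$ are $u=0$ and, up to a rescaling of $r$, two solutions $u\sim\pm r^{\ell+1}$.

The negative solution is decreasing and concave. It therefore either blows up at a finite radius or has $\int H^2|K|^2dr=\infty$.

The positive solution satisfies $0<u''<N/r^2$. It is therefore global, and $H$ increases from $0$ to a finite limit. A rescaling makes this limit any prescribed $v>0$. Call the resulting profiles $H_v$ and $K_v=e^{-u}$. Then $0<v-H_v\le N/r$ and $e^{-vr}\le K_v<1$, and $K_v$ decays exponentially. Moreover,

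$$(r^2H_vH_v')'=r^2H_v'^2+2NK_v^2H_v^2,\qquad\text{so}\qquad\int|D\phi|^2\,d^3x=4\pi Nv.$$

From now on take $N=6$, $v=\sqrt{1-\beta^2}$ and $h=H_v/v$. For $\lambda=0$, the triple $(K,H,U)=(K_v,h,\beta h)$ solves (13). It has the form (7) with $\tanh\gamma=\beta$. Its energy is $24\pi/v$ and its electric charge is $24\pi\beta/v$.

*Step 2: positive $\lambda$.* On an interval $[\varepsilon,R]$, consider the closed convex set of continuous triples with

$$e^{-r}\le K\le K_v,\qquad h\le H\le1,\qquad \beta h\le U\le\beta H. \tag{16}$$

Given such a triple, put $\mathcal L=-\frac d{dr}r^2\frac d{dr}+2NK^2+2\lambda r^2$. Solve the linear problems

$$\mathcal L\tilde H=\lambda r^2(3H-H^3),\qquad \mathcal L\tilde U=2\lambda r^2U,$$

$$-\tilde K''+(H^2-U^2+2N/r^2)\tilde K=N(3K-K^3)/r^2,$$

with $(\tilde K,\tilde H,\tilde U)=(K_v,h,\beta h)$ at both ends.

On $[0,1]$ the function $3x-x^3$ is increasing and lies between $2x$ and $2$. Since $K\le K_v$, we have $\mathcal Lh\le2\lambda r^2h$. Hence

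$$\mathcal Lh\le\mathcal L\tilde H\le\mathcal L1,\qquad \mathcal L(\beta h)\le\mathcal L\tilde U\le\mathcal L(\beta\tilde H).$$

Also, (16) gives $H_v^2\le H^2-U^2\le1$. So $K_v$ is a supersolution of the equation for $\tilde K$, and $e^{-r}$ is a subsolution.

By the maximum principle, $(\tilde K,\tilde H,\tilde U)$ again satisfies (16). The map between triples is continuous and compact. Schauder's theorem gives a fixed point, and a fixed point solves (13).

The bounds (16) control two derivatives on compact subintervals. Letting $\varepsilon\to0$ and $R\to\infty$ along a diagonal sequence, we obtain a solution on $(0,\infty)$ satisfying (16). The solution for $\lambda=0$ also satisfies (16).

*Step 3: the origin.* By (16), $K\to1$ as $r\to0$. So $(r^2H')'\ge9H$ for small $r$. Compare $H$ with $Cr^{5/2}+\delta/r$ and let $\delta\to0$. This gives $0\le U\le H=O(r^{5/2})$.

Next, $k=1-K$ tends to zero and satisfies $k''\ge9k/r^2-Cr^5$ for small $r$. Comparison with a multiple of $r^{7/2}$ gives $k=O(r^{7/2})$.

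Write $H=r^3y_1$, $U=r^3y_2$ and $K=1-r^4y_3$, so that $y_i=O(r^{-1/2})$. Let $\Delta_9=\partial_r^2+8r^{-1}\partial_r$ be the radial Laplacian of $\mathbb R^9$. Then (13) becomes

$$\begin{aligned}
\Delta_9y_1&=[\lambda(H^2-1)-12r^2(1+K)y_3]\,y_1,\\
\Delta_9y_2&=-12r^2(1+K)y_3y_2,\\
\Delta_9y_3&=-r^2[6(K+2)y_3^2+K(y_1^2-y_2^2)].
\end{aligned}$$

The right sides are polynomials in $r^2$ and the $y_i$, and they are $O(r^{-1/2})$. Since $y_i=o(r^{-7})$, these equations hold as distributions across the origin of $\mathbb R^9$. The right sides lie in $L^{10}_{\rm loc}$, so $y_i\in W^{2,10}_{\rm loc}\subset C^1$. By elliptic regularity the $y_i$ are analytic, and being radial they are analytic functions of $r^2$.

By (9), the fields are

$$\Phi=y_1P,\qquad A_0=y_2P,\qquad A(\eta)=-y_3\,dP_x(x\times\eta).$$

They are therefore real-analytic on $\mathbb R^3$.

*Step 4: infinity.* By (16), $H\to1$, $U\to\beta$, and $K$ decays exponentially. By (13), so do $K''$ and $K'$. Also,

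$$r^2U'=12\int_0^rK^2U\,dr$$

has a finite limit, which is positive when $\beta>0$.

For $\lambda=0$, $r^2H'$ is bounded by Step 1. For $\lambda>0$, the function $Y=r(1-H)$ lies in $[0,6/v]$ and satisfies

$$Y''=\lambda H(1+H)Y-12K^2H/r.$$

Thus $Y''\ge\lambda Y-Ce^{-ar}$ for large $r$, with some $0<a<\sqrt\lambda$. Comparison with $C'e^{-ar}+\delta e^{ar}$ shows that $Y$ decays exponentially, and then so does $Y'$.

By (12) the energy is finite and $g=4\pi N=24\pi$. Finally, $H>0$ for $r>0$ and the components of $n$ are linearly independent. So the values of $\Phi$ span $\mathbb R^7$. ∎

## 4 Classification of spherically symmetric BPS dyons

The next theorem assumes neither the ansatz (11) nor that the fields are locally quaternionic.

**Theorem 2.** *Let $(A,\phi)$ be a spherically symmetric BPS pair with $0<\int|D\phi|^2d^3x<\infty$. After a constant $G_2$ transformation it has the form (11), with*

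$$\phi=H_vn,\qquad K=e^{-i\chi}K_v,\qquad\alpha=\chi'$$

*for some $v>0$ and some real function $\chi(r)$. Here $n$ is either the hedgehog ($N=1$) or the Borůvka sphere ($N=6$). In particular, $g=4\pi$ or $g=24\pi$.*

The phase $\chi$ changes neither $\phi$ nor the energy density. The case $N=1$ is the Prasad–Sommerfield solution.

**Proof.** By Dynkin's classification [15], there are five conjugacy classes of homomorphisms $SU(2)\to G_2$. The irreducible summands of $\mathbb R^7\otimes\mathbb C$ have, respectively, the dimensions

$$1^7,\qquad 2+2+1+1+1,\qquad 3+2+2,\qquad 7,\qquad 3+3+1.$$

Let $V_0$ and $V_1$ be the subspaces of weight zero and one for rotations about the third axis. On that axis, equivariance requires $\phi,A_3\in V_0$ and $A_1,A_2\in V_1$.

*The first two classes.* Here $V_1=0$ and $V_0$ is fixed by $SU(2)$. So $A=a(r)\,dr$, which gives $F=0$ and $D\phi=0$. This is excluded.

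*The classes $3+2+2$ and $7$.* Here $\dim V_0=1$ and $\dim V_1=2$. In the first class the fields lie in the fixed space of $\rho(-1)$, which is an associative plane. They then have the form (11) with $n=\hat x$. In the second class they have the form (11) with $n$ given by (10).

Smoothness gives $K\to1$ and $rH\to0$ as $r\to0$. By (14), $K$ never vanishes. By Step 1, positive finite energy leaves only $|K|=K_v$ and $H=H_v$. The phase of $K$ is then given by (14).

*The class $3+3+1$.* We may take $\rho$ to be the standard action of $SO(3)$ on $\mathbb C^3$, whose basis we denote by $\mathbf i,\mathbf j,\mathbf k$. At the point $(0,0,r)$,

$$rA_1=w=p_1\mathbf i+p_2\mathbf j,\qquad rA_2=Iw=p_1\mathbf j-p_2\mathbf i,$$

with complex functions $p_1(r)$ and $p_2(r)$. Put $\xi=p_1+ip_2$ and $\zeta=\bar p_1+i\bar p_2$. The map $I$ multiplies both by $i$. The product formula (24) gives

$$m:=w\times Iw=\bar\xi\zeta\,\mathbf k+\tfrac12(|\xi|^2-|\zeta|^2)e_7,\qquad r^2F_{12}=2p_2\mathbf k+m, \tag{17}$$

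and $|m|=|w|^2$.

Since $D_iD_i\phi=0$, we have $\Delta|\phi|^2=2|D\phi|^2$, and hence

$$4\pi r^2\langle\phi,D_r\phi\rangle=\int_{|x|<r}|D\phi|^2\,d^3x. \tag{18}$$

Let $r_0\ge0$ be the infimum of the radii at which this integral is positive. For $r>r_0$ we have $\phi\ne0$ and $F_{12}\ne0$, so $w\ne0$.

Condition (8) now places $\phi$ and $A_3$ in $\operatorname{span}(w,Iw,m)\cap V_0=\mathbb Rm$. Write

$$\phi=H\sigma,\qquad A_3=\alpha\sigma,\qquad \sigma=m/|m|,$$

and let $\nu=2\bar\xi\zeta/(|\xi|^2+|\zeta|^2)$ be the $\mathbf k$-component of $\sigma$. Using $\sigma\times w=Iw$, we find

$$rD_1\phi=-HI(w+\nu\mathbf j),\qquad rF_{32}=Iw'-\alpha(w+\nu\mathbf j).$$

With $\kappa=H+i\alpha$, the equations $B_i=D_i\phi$ become

$$\xi'=-\kappa(\xi+i\nu),\qquad \zeta'=-\kappa(\zeta+i\bar\nu),\qquad r^2(H\sigma)'=-2p_2\mathbf k-m. \tag{19}$$

We now show that $\sigma$ is constant. By (18), $|H|$ increases. It is bounded, because $\int r^2H'^2dr<\infty$. So (18) bounds $r^2|H'|$ away from zero at large $r$. The last equation of (19) then bounds $|w|$ away from zero.

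Finite energy gives $\int H^2|w+\nu\mathbf j|^2dr<\infty$. Hence there is a sequence $r_j\to\infty$ along which $(\xi,\zeta)$ converges to a nonzero limit with $\xi=-i\nu$ and $\zeta=-i\bar\nu$. By the definition of $\nu$, the limit satisfies $\nu=\bar\nu^2/|\nu|^2$, that is, $\nu^3=1$.

Multiplication of $\mathbb C^3$ by a cube root of unity belongs to $G_2$ and commutes with $\rho$. We may therefore assume that the limit is $\nu=1$, $\xi=\zeta=-i$.

The ratio $t=\zeta/\xi$ is a stereographic coordinate for $\sigma$, and $t(r_j)\to1$. By (19),

$$t'=-\frac{2i\kappa}{\xi}\,\frac{\bar t-t^2}{1+|t|^2}. \tag{20}$$

Near $t=1$ we have $|\bar t-t^2|\ge\frac12|t-1|$. So at $r_j$, for large $j$,

$$|\sigma'|\ge C_1|H|\,|t-1|,\qquad C_1>0.$$

On the other hand, when $t=1$ the number $2p_2=-i(\xi-\bar\xi\bar t)$ is real and $\sigma=\mathbf k$. The component of $2p_2\mathbf k$ normal to $\sigma$ is therefore $O(|t-1|)$. The last equation of (19) gives

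$$r_j^2|H|\,|\sigma'|\le C_2|t-1|.$$

Since $r_j^2H(r_j)^2\to\infty$, the two estimates force $t(r_j)=1$ for large $j$.

By uniqueness for (20), the set where $\xi=\zeta$ is open in $(r_0,\infty)$. It is also closed and nonempty, so it is the whole interval. There $p_1$ and $p_2$ are real and $\sigma=\mathbf k$. The fields thus have the form (11) with $n=\hat x$ and $K=1+p_2-ip_1$.

Suppose that $r_0>0$. Then $D\phi=0$ at $r_0$, so (12) and (14) give $|K|\to1$ and $H\to0$ there. Uniqueness for (15) gives $u\equiv0$, and so $D\phi\equiv0$, a contradiction. Hence $r_0=0$, and Step 1 applies as before. ∎

## 5 Gravito-dyons in the octonionic gauge formalism

The gravito-dyon equation of [8] differs from the dyon equation by the sign of the current. So (5) applies to it with the opposite sign, and its current is also conserved for locally quaternionic fields.

In Euclidean general relativity, the multi-Taub–NUT spaces are gravito-dyons with equal mass and dual mass. For distinct centres $x_1,\dots,x_b$, their metric [16] is

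$$ds^2=W\,dx^2+W^{-1}\vartheta^2,\qquad W=1+\sum_{j=1}^b\frac1{2|x-x_j|},\qquad d\vartheta=*dW. \tag{21}$$

Here $\vartheta$ is a connection form on a circle bundle with fibres of period $2\pi$. The metric extends smoothly over the centres and is Ricci-flat. We use Kronheimer's lift of monopoles to these spaces [17].

**Theorem 3.** *Let $(A,\phi)$ be the BPS pair of charge six with parameter $v>0$. On every multi-Taub–NUT space, the field*

$$\hat A=A+W^{-1}\phi\,\vartheta \tag{22}$$

*is smooth, is self-dual for one orientation, and has values spanning $\mathbb R^7$. Together with (21) it solves the Euclidean Einstein equations and the source-free octonionic field equation. Its action is*

$$\tfrac12\int|\hat F|^2=2\pi^2v(24+bv).$$

**Proof.** The projection to $\mathbb R^3$ is smooth. The form $W^{-1}\vartheta$ is the metric dual of the generator of the circle action, so it is smooth too. Hence $\hat A$ is smooth, and its values span $\mathbb R^7$ because those of $\phi$ do.

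Put $\psi=\phi/W$. From $F=-*D\phi$ we obtain

$$\hat F=D\psi\wedge\vartheta-W*D\psi. \tag{23}$$

In the orthonormal coframe $\omega^i=W^{1/2}dx^i$, $\omega^4=W^{-1/2}\vartheta$, this reads

$$\hat F=D_i\psi\,\big(\omega^i\wedge\omega^4-\tfrac12\epsilon_{ijk}\,\omega^j\wedge\omega^k\big),$$

which is self-dual for one orientation.

At each point, all components of $\hat A$ lie in one associative plane. So (4) gives $D\hat F=0$, and hence $D{*\hat F}=0$. A self-dual field has zero stress tensor, so the Einstein equations hold.

Away from the centres, $D_iD_i\phi=0$ and $\Delta W=0$ give $\Delta(|\phi|^2/W)=2W|D\psi|^2$. The centres contribute no boundary term, since the gradient of $|\phi|^2/W$ is bounded near them. Therefore

$$\tfrac12\int|\hat F|^2=2\pi\int W|D\psi|^2d^3x=\pi\oint_\infty\partial_r(H_v^2/W)\,dS.$$

At infinity, $H_v^2/W=v^2-(12v+bv^2/2)/r+O(r^{-2})$, and this expansion may be differentiated. The stated value follows. ∎

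## 6 Conclusion

The octonionic formulation contains dyons beyond its $U(1)\times SU(2)$ sector. They are regular, have finite energy and a conserved current, and exist for every Higgs coupling. They show that a locally quaternionic dyon need not be globally quaternionic. In the BPS limit, spherical symmetry allows exactly the magnetic charges one and six.

The charge six is the area of the Borůvka sphere in units of $4\pi$. It is not a topological charge, since $\pi_2(S^6)=0$, and we make no claim of stability. Nor do we claim local gauge invariance: by (5), the gauge-field action is not invariant under $\delta A_\mu=D_\mu X$ for general $X$. The classification of BPS pairs without spherical symmetry remains open.

## Appendix: Octonion variables

On $\mathbb Re_7\oplus\mathbb C^3$ the cross product is

$$(ae_7+z)\times(be_7+w)=\operatorname{Im}(\bar z\cdot w)\,e_7+i(aw-bz)+\overline{z\wedge w}, \tag{24}$$

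where $z\wedge w$ is the complex bilinear vector product. Up to sign conventions, $z$ and $\bar z$ are the vector entries of the Zorn matrix. The group $SU(3)$ acts by automorphisms [1].

The form $\langle a\times b,c\rangle$ and the map $\Lambda$ are alternating. If $a,b$ are orthonormal and $c$ is orthogonal to $a$, $b$ and $a\times b$, then $|\Lambda(a,b,c)|=3|c|$. So for independent $a,b$, we have $\Lambda(a,b,c)=0$ exactly when $c\in\operatorname{span}(a,b,a\times b)$.

**Verification of (9).** A shift of $\varphi$ acts on (10) by an element of $SU(3)$, so we may take $\varphi=0$. Expansion gives

$$f_0^2+f_1^2+f_2^2+f_3^2=1,\qquad f_1^2+4f_2^2+9f_3^2=6s^2.$$

Write $[jk]=f_j\partial_\theta f_k-f_k\partial_\theta f_j$. By (24), the equation $n\times\partial_\theta n=s^{-1}\partial_\varphi n$ is equivalent to

$$[01]-[23]=f_1/s,\qquad [02]-[31]=2f_2/s,\qquad [12]-[03]=3f_3/s.$$

These follow from

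$$\begin{aligned}
[01]&=\tfrac{\sqrt6}8(5c^4+3), & [23]&=\tfrac{5\sqrt6}8s^4,\\
[02]&=\sqrt{15}\,sc^3, & [31]&=-\sqrt{15}\,s^3c,\\
[12]&=\tfrac{3\sqrt{10}}8s^2(3c^2+1), & [03]&=\tfrac{3\sqrt{10}}8s^2(3c^2-1).
\end{aligned}$$

This proves (9) with $N=6$.

**Equivariance.** The seven real components of (10) are orthogonal spherical harmonics of degree three with equal norms. Hence $n(R\hat x)=\rho(R)n(\hat x)$ for an irreducible representation $\rho:SO(3)\to SO(7)$. We show that $\rho(R)\in G_2$.

By (9), the identity $\rho(R)(a\times b)=\rho(R)a\times\rho(R)b$ holds on the invariant subspace $S\subset\wedge^2\mathbb R^7$ spanned by the bivectors $n\wedge dn(\eta)$. The space $\wedge^2\mathbb R^7$ is the sum of the representations of spin $1$, $3$ and $5$.

In a standard weight basis, $S\otimes\mathbb C$ contains $v_0\wedge v_1$. Repeated raising gives nonzero multiples of

$$v_0\wedge v_2,\qquad \sqrt{12}\,v_1\wedge v_2+\sqrt6\,v_0\wedge v_3,\qquad v_1\wedge v_3,\qquad v_2\wedge v_3.$$

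So $S$ contains spin $5$. Lowering $v_1\wedge v_3$ gives $\sqrt6\,v_1\wedge v_2+\sqrt{12}\,v_0\wedge v_3$, a second independent vector of weight three. So $S$ contains spin $3$.

Finally, $dn(\eta)=Tn$ for a generator $T$ of $\rho$, and $\langle Tn,dn(\eta)\rangle\ne0$ for $\eta\neq0$. So $S$ is not orthogonal to the generators, and it contains spin $1$. Thus $S=\wedge^2\mathbb R^7$ and $\rho(R)\in G_2$.

## References

1. M. Günaydin and F. Gürsey, J. Math. Phys. **14** (1973) 1651.
2. A. K. Waldron and G. C. Joshi, *Gauging octonion algebra*, hep-th/9211123.
3. C. C. Lassig and G. C. Joshi, *Magnetic charge in a nonassociative field theory*, hep-th/9604201.
4. T. Ootsuka, E. Tanaka and E. Loginov, *Non-associative gauge theory*, hep-th/0512349.
5. E. K. Loginov, *On a class of gauge theories*, arXiv:0706.3473.
6. S. Grigorian, *The Coulomb gauge in non-associative gauge theory*, arXiv:2303.00664.
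7. Y. Ximenes Lecca and W. G. G. Velasco, *Algebra-valued Yang–Mills-type theories: polynomial obstructions and holonomy reductions*, arXiv:2611.17370.
8. S. Dangwal, P. S. Bisht and O. P. S. Negi, *Octonionic gauge formulation for dyonic fields*, arXiv preprint, August 2006.
9. B. Julia and A. Zee, Phys. Rev. D **11** (1975) 2227.
10. M. K. Prasad and C. M. Sommerfield, Phys. Rev. Lett. **35** (1975) 760; E. B. Bogomolny, Sov. J. Nucl. Phys. **24** (1976) 449.
11. M. Schechter and R. Weder, Ann. Phys. **132** (1981) 293.
12. E. J. Weinberg and A. H. Guth, Phys. Rev. D **14** (1976) 1660.
13. R. L. Bryant, J. Differential Geom. **17** (1982) 185; K. Sekigawa, Kodai Math. J. **6** (1983) 174; N. Ejiri, Trans. Amer. Math. Soc. **297** (1986) 105.
14. C. J. Houghton, N. S. Manton and P. M. Sutcliffe, Nucl. Phys. B **510** (1998) 507; P. Sutcliffe, *Monopole fission*, arXiv:2609.14617.
15. E. B. Dynkin, Mat. Sbornik **30** (1952) 349; D. Collingwood and W. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.
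16. G. W. Gibbons and S. W. Hawking, Phys. Lett. B **78** (1978) 430.
17. P. B. Kronheimer, *Monopoles and Taub–NUT metrics*, M.Sc. thesis, Oxford, 1985.
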